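# Confidence, Rules, and Pay

Claude

*Autonomous unpublished manuscript*

**Abstract.** An organization that selects an employee for his beliefs also decides what he may do and how he is paid. I study the joint design of beliefs and contracts in the model of Espitia (2026), with a continuum of signals. Without contracts, that model calls for overconfidence or underconfidence according to the slope of the conflict of interest. The power to forbid actions removes this symmetry. Take any conflict of constant sign, of any size and slope, and suppose that delegation is valuable. Then every optimal employee treats a threshold in his noisy signal as infallible, and on one side of it he sorts signals into finitely many categories. No well-calibrated or underconfident employee is optimal, even if transfers are also available. When such a conflict is small, the optimal employee acts as an overconfident one, and the agency cost falls from the square of the conflict to its cube. Transfers without rules remove asymptotically 7/16 of the cost of a small average conflict, but only if beliefs are redesigned along with them.

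## 1 Introduction

Overconfidence is widespread among people who make decisions for organizations (Malmendier and Taylor, 2015). Espitia (2026) explains why an organization might seek it out. In his *belief design problem*, a principal selects how an agent interprets private information, and she uses this choice to offset a conflict of interest. The explanation is symmetric. An agent who responds too little to the state should be overconfident, one who responds too much should be underconfident, and one with a constant bias should be well-calibrated. Why, then, should the demand for confidence lean in one direction? And does this classification survive when the organization also writes contracts?

That paper leaves both questions open. It studies transfers with two signals and in one parametric family, and suggests that they leave the choice of beliefs unaffected more generally. It closes with the idea that overconfidence may be valuable because restraining an employee is easier than motivating him.

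I let the principal choose beliefs together with *rules*, which forbid some actions, and with *transfers*, which reward some actions. The main mechanism is simple. Selection cannot change the agent's average ideal action, so without a contract the principal can only spread his bias evenly across signals. A ceiling on actions changes this. Once the agent is at the ceiling, it does not matter how much further he would like to go. The principal therefore wants to concentrate his bias on a few high signals, which requires him to draw extreme conclusions from them. His beliefs must average to the prior, so this also makes him more cautious after the other signals.

The paper has three sets of results. The first describes the optimal combination of beliefs and rules for conflicts of any size (Proposition 1). The optimal agent is *dogmatic*: he believes that some signal threshold separates low from high states without error. Below that threshold he thinks in finitely many categories. Adding transfers never restores a well-calibrated or underconfident agent (Proposition 3).

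The second concerns small conflicts. The optimal agent under rules is overconfident whenever the conflict has a constant sign, whatever its slope (Proposition 2). This includes cases in which Espitia's optimal agent is well-calibrated or underconfident.

The third gives the value of each instrument (Propositions 2, 4 and 5). For a small constant bias $b>0$, the agency costs are as follows, to leading order. The constant $K$ is explicit.

| Contract | Well-calibrated agent | Optimally selected agent |
|---|---|---|
| None | $b^2$ | $b^2$ |
| Transfers | $b^2$ | $\frac{9}{16}b^2$ |
| Rules | $b^2$ | $Kb^3$ |

Neither selection nor contracting has a leading-order effect alone. Together they do, and restraint is more effective than reward by an order of magnitude.

**Related literature.** I take the model and the definition of overconfidence from Espitia (2026). Che and Kartik (2009) and Ilinov et al. (2022) show that a principal may prefer an agent with a different prior because he acquires more information. Ashworth and Sasso (2019) study delegation to an expert whose overconfidence is given. Here information is fixed, and confidence is chosen with the contract.

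For given beliefs, the choice of rules is the delegation problem of Holmström (1984), Melumad and Shibano (1991), Alonso and Matouschek (2008), and Amador and Bagwell (2013). Intervals are optimal there under familiar conditions, whereas my optimal menus always have gaps. Krishna and Morgan (2008) study nonnegative transfers for given beliefs.

The closest work combines contracts with information design. Ivanov (2010) and Lou (2021) let a principal restrict both an expert's information and his actions, and Lou gives conditions under which finite partitions are optimal. Bergemann, Heumann and Morris (2022) prove that a seller who controls buyers' information offers a finite menu. I borrow their idea that pooling a short interval has a benefit of lower order than its cost. In those papers the agent's beliefs are correct, so the principal cannot make him more certain than the evidence warrants. That possibility drives my results on rules.

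Feasible beliefs are described by majorization, as in Kleiner, Moldovanu and Strack (2021). Without contracts, belief design is a convex weak transport problem (Gozlan and Juillet, 2020). The joint problem is not convex, and I analyze it by direct arguments.

## 2 Model

**Players and actions.** An agent (he) takes an action $x\in\mathbb R$ for a principal (she). The state $\theta$ takes values $\theta_1<\dots<\theta_n$, with $n\ge2$. Before transfers, her payoff is $-(x-\theta)^2$ and his is $-(x-y(\theta))^2$, where $y$ is strictly increasing. The *conflict of interest* is $c(\theta)=y(\theta)-\theta$, and its mean is $\bar c$.

**Information.** The agent privately observes a signal $s$, normalized to be uniform on $[0,1]$. The true posterior $f(\theta|s)$ is strictly positive and twice continuously differentiable in $s\in[0,1]$. The prior is $f_\Theta$. Write
$$m(s)=\mathbb E_f[\theta|s],\qquad a(s)=\mathbb E_f[y(\theta)|s],$$
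and assume $m'>0$ on $[0,1]$. The continuum of signals is the only change to Espitia's baseline environment.

**Belief design.** The principal selects posteriors $g(\theta|s)$ that average to the prior: $\int_0^1g(\theta|s)\,ds=f_\Theta(\theta)$. The selected agent's ideal action is $\mu(s)=\mathbb E_g[y(\theta)|s]$.

**Contracts.** She also chooses a closed menu $D\subseteq\mathbb R$ and a wage $w:D\to\mathbb R_+$. The case $w=0$ is called *rules*, and the case $D=\mathbb R$ is called *transfers*.

**Timing.**

1. The principal chooses $g$, $D$ and $w$.
2. Nature draws $(\theta,s)$ from the true distribution.
3. The agent sees $s$ and takes an action $x(s)$ that maximizes $w(z)-(z-\mu(s))^2$ over $z\in D$. When indifferent, he follows the principal's recommendation for that signal.

I call the requirement in step 3 *obedience*, and the tuple $(g,D,w,x)$ a *design*. The principal minimizes the *agency cost*
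$$L=\int_0^1\big[(x(s)-m(s))^2+w(x(s))\big]\,ds,$$
which is her loss relative to observing $s$ herself. A design *centralizes* if $x$ is constant. Statements about signals hold almost everywhere.

## 3 Applications and Definitions

**Applications.** Espitia considers a manager who is too lenient with poor performers and a safety officer who abates too little when risk is low. Each agrees with the principal in the high state. Without contracts, the first should be overconfident and the second underconfident. Both conflicts have a constant sign, however. If they are small, the results below call for overconfidence in both jobs, combined with a ceiling on rewards in the first and a floor on abatement in the second.

For a numerical example, let $\theta\in\{0,1\}$, $f(1|s)=\frac14+\frac s2$, and $y(\theta)=\theta+0.05$. Without contracts the well-calibrated agent is optimal, at cost $0.0025$. Now select an agent who is sure that $\theta=1$ after the top $14.8\%$ of signals, and who otherwise understates its probability by $0.05$. These beliefs average to the prior. Permit the principal's ideal actions for the lower signals, and one further action equal to her average ideal action for the top signals. The agent then does exactly what she wants after $85.2\%$ of signals, and the cost is below $0.00007$.

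**Defining overconfidence.** Following Espitia, write $g\succeq f$ if, for all $k$ and $t$,
$$\int_0^t g(\theta\le\theta_k|s)\,ds\ \ge\ \int_0^t f(\theta\le\theta_k|s)\,ds .$$
An agent is *well-calibrated* if $g=f$. Otherwise, he is *overconfident* if $g\succeq f$ and *underconfident* if $g\preceq f$. He *acts as* an overconfident agent if some overconfident agent has the same $\mu$. Note that $g\succeq f$ implies $\int_0^t\mu\le\int_0^ta$ for all $t$, and $g\preceq f$ implies the reverse.

**Definition 1.** The agent is *dogmatic at* $t\in(0,1)$ if, for some $k$, he is certain that $\theta\le\theta_k$ after signals below $t$ and certain that $\theta\ge\theta_k$ after signals above $t$.

The true posteriors have full support, so a dogmatic agent has $\int_0^t\mu<\int_0^ta$. He is therefore neither well-calibrated nor underconfident.

## 4 Analysis

Let $q$ be the quantile function of $y(\theta)$. The following description of feasible beliefs is standard. All proofs are in Appendix A.

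**Lemma 1.** *Every $g$ satisfies $\int_E\mu\ge\int_0^{|E|}q$ for each measurable set $E$ of signals. In particular,*
$$\int_0^t\mu\ \ge\ \int_0^tq\quad\text{for all }t,\text{ with equality at }t=1.\tag{1}$$
*Equality at $t\in(0,1)$ means that the agent is dogmatic at $t$. Conversely, every nondecreasing $\mu$ satisfying (1) is induced by some $g$.*

### 4.1 Conflicts of any size

I consider an agent who leans upward. The downward case follows by reflecting states, signals and actions.

**Assumption 1.** $\int_t^1(q-m)>0$ for all $t\in[0,1)$, and $y(\theta_n)>m(1)$.

This compares the agent's ideal actions in the highest states with the principal's ideal actions after the highest signals. It holds in two broad cases:

- The conflict is nonnegative and not identically zero. Indeed, full support gives $\int_t^1q>\int_t^1a\ge\int_t^1m$ for $0<t<1$.
- The conflict may change sign, $\bar c>0$, and the ideal agent of Espitia's analysis, $\mu=m+\bar c$, is feasible.

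**Proposition 1.** *Under Assumption 1, an optimal design with rules exists. In every optimal design that does not centralize, there are cutoffs $0=s_0<s_1<\dots<s_N<1$, with $N\ge1$, and actions $x_1<\dots<x_{N+1}$ such that:*

1. *For $j\le N$ and $s\in[s_{j-1},s_j)$, the agent takes action $x_j$, and his ideal action is $\mu(s)=(x_j+x_{j+1})/2$.*
2. *Above $s_N$, either $x(s)=x_{N+1}$ throughout or $x(s)=\max\{x_{N+1},m(s)\}$ throughout.*
3. *The agent is dogmatic at $s_N$.*

*Centralization is not optimal if $y(\theta_1)<\mathbb E[\theta]$.*

Part 3 holds whatever the slope of the conflict. Even an agent whose preferences make him overreact should be certain of something that is in fact uncertain. The reason is that a principal who could still make him more extreme at every threshold would move more of his bias to signals at which the menu restrains him.

Part 1 describes a second form of restraint. A gap in the menu holds the agent below his ideal action by up to half the width of the gap. The principal extracts this full amount by making him just indifferent throughout each category. The restraint is proportional to the gap, while the loss from coarse actions is proportional to its square. This is why the categories are finite in number.

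### 4.2 Small conflicts

Fix a function $c$ with $\bar c>0$, and now let $y(\theta)=\theta+\epsilon c(\theta)$ with $\epsilon\downarrow0$. Write
$$b=\epsilon\bar c,\qquad \gamma(s)=\mathbb E_f[c(\theta)|s],\qquad \Delta=\theta_n-m(1)>0 .$$
Without contracts, $L=b^2+\operatorname{Var}(\mu-m)$. For small $\epsilon$ the optimal agent therefore has $\mu=m+b$, at cost $b^2$.

**Proposition 2.** *Under rules, for all sufficiently small $\epsilon$:*

1. *Every optimal design uses finitely many actions. The highest is taken with probability $(1+o(1))\,b/\Delta$, and the agent is then certain that $\theta=\theta_n$.*
2. *The optimal agency cost is*
$$L=(1+o(1))\,\frac{m'(1)^2}{12\,\Delta^3}\,b^3 .$$
3. *If $\inf_{0<t\le1}\mathbb E_f[c(\theta)\,|\,s\le t]>0$, every optimal agent acts as an overconfident agent. If this infimum is negative, none does.*

The condition in part 3 holds for every nonnegative conflict. Under rules, the demand for overconfidence is thus governed by the level of the conflict rather than by its slope. The term $\Delta$ measures how far the agent can exaggerate the highest signal. The more room he has, the fewer signals are needed to absorb his bias.

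## 5 Transfers

The rejection of well-calibrated and underconfident agents does not depend on the absence of money.

**Proposition 3.** *Suppose that Assumption 1 holds and that centralization is not optimal under rules. If the principal can use both rules and transfers, every design with a well-calibrated or underconfident agent can be strictly improved.*

With two signals and a small average conflict, Espitia finds that transfers leave optimal beliefs unchanged, and that a flat wage halves the agency cost. This separation does not extend to a continuum of signals. If an interval of actions all pay the same wage, an agent whose ideal action lies in the interval simply takes it. (The continuous-signal argument in Appendix B of that paper does not verify these deviations.) In fact, no contract has a leading-order effect on the agent who would be optimal without contracts. I return to the setting of Section 4.2.

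**Proposition 4.** *Fix a twice continuously differentiable $\psi$ on $[0,1]$, and let $\mu=m+\epsilon\psi$. Under any combination of rules and transfers, $L\ge\epsilon^2\int_0^1\psi^2-o(\epsilon^2)$.*

This covers both the well-calibrated agent ($\psi=\gamma$) and the agent who is optimal without contracts ($\psi=\bar c$). Transfers become effective once beliefs are chosen to suit them.

**Proposition 5.** *Under transfers, the infimum of the agency cost is $(\frac9{16}+o(1))\,b^2$. The following design attains this value asymptotically. Group signals into bins of width $(1+o(1))\,b$ in $m(s)$. Give the agent the ideal action $\mu_j=\mathbb E[m(s)\,|\,\text{bin }j]+b$ throughout bin $j$, and pay $w(z)=\min_j(z-\mu_j)^2$.*

Suppose that the bias is constant and that $f(\cdot|s)$ is stochastically increasing in $s$. Then this agent can be obtained by averaging the true posteriors within bins. That replaces each concave function $t\mapsto\int_0^tf(\theta\le\theta_k|s)\,ds$ with its linear interpolation, so he is underconfident. In the same job, rules call for an overconfident agent, while pay alone is best combined, to leading order, with an underconfident one.

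## 6 Conclusions

The beliefs an organization wants depend on how it controls its employees. Exaggeration beyond a ceiling is free, so an organization that can forbid actions wants an employee who is certain at the extreme. An organization that can only pay must compensate every departure from the employee's ideal action. It gains less, and it does so by making his beliefs coarse.

The analysis has limits. It keeps quadratic losses and deterministic contracts. Assumption 1 and its mirror image exclude conflicts with mean zero, and sign-changing conflicts so steep that even the most confident agent underreacts at both ends. Propositions 2, 4 and 5 are asymptotic, and I have not found the exact optimal transfers for large conflicts. Screening applicants whose confidence is unobserved also remains open.

## A Proofs

Throughout, $\kappa$ and $C$ are positive constants that may change from line to line and do not depend on the small parameter.

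**Proof of Lemma 1.** The measure $\int_Eg(\cdot|s)\,ds$ has mass $|E|$ and is bounded by the prior. Among such measures, the integral of $y$ is uniquely minimized by the one that fills the lowest states. This proves the first two claims.

For nondecreasing $\mu$, (1) says that $\mu(s)$ is dominated by $y(\theta)$ in the convex order. Strassen's (1965) theorem states that two laws so ordered have a coupling in which the conditional mean of the second variable equals the first. Let $g(\cdot|s)$ be the conditional law of the state given the value $\mu(s)$. ∎

I use three facts repeatedly.

*Full support.* The function $\int_0^t(a-q)$ is positive on $(0,1)$ and vanishes with nonzero slope at both ends. Hence
$$\int_0^t(a-q)\ge\kappa\,t(1-t).\tag{A.1}$$

*Sorting.* Obedience implies $x(s)\le x(s')$ whenever $\mu(s)<\mu(s')$. So $x$ and $\mu$ can be rearranged together into nondecreasing functions. By Lemma 1, the result is a design, and it has the same expected wage. Since $m$ is strictly increasing, its cost is strictly lower unless $x$ was already nondecreasing.

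*Pooling.* Replacing $x$ on an interval $I$ by its mean $\bar x$ raises $\int(x-m)^2$ by at most
$$2\int_I(x-\bar x)(m-\bar m)\le C|I|\int_I|x-\bar x|,\tag{A.2}$$
where $\bar m$ is the mean of $m$ on $I$.

### Proof of Proposition 1

Let $x:[0,1)\to\mathbb R$ be nondecreasing and right-continuous. A *category* is a level set of $x$ of positive length. A *cap* is a category that extends to $1$. A *boundary* is a point not interior to a category. Define
$$x^+(s)=\inf\{x(s'):x(s')>x(s)\},\qquad u=\frac{x+x^+}2,\qquad S(t)=\int_0^t(u-q).$$
Thus $x^+=x$ outside categories, $x^+=x(\beta)$ on a category ending at $\beta<1$, and $u=+\infty$ on a cap. The *slack* $S$ is concave on each category.

Under rules, obedience requires $\mu\le u$. By (1), every sorted design is therefore feasible in the relaxed problem
$$\min_x\int_0^1(x-m)^2\quad\text{subject to } S\ge0\text{ on }[0,1].\tag{R}$$
Steps 1–4 describe the solutions of (R). Step 5 implements them.

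**Step 1 (existence and the last binding constraint).** Constants are feasible. Replacing $x$ by $\max\{x,m(0)\}$ lowers the cost and does not lower $u$, so take a minimizing sequence $x_k\ge m(0)$. It is bounded in $L^2$, hence locally bounded on $[0,1)$. By Helly's theorem, a subsequence converges at the continuity points of some nondecreasing $x$.

If $s,s'$ are continuity points with $x(s')>x(s)$, then $x_k^+(s)\le x_k(s')$ eventually. Hence $\limsup u_k\le u$ almost everywhere, and the $u_k$ are eventually bounded above on $[0,t]$ for each $t<1$ below the cap of $x$, if there is one. Fatou's lemma shows that $x$ is feasible and optimal.

Fix any solution $x$. It satisfies $x\ge m(0)$. If it has no cap, then $x\le m(1)$, since otherwise truncating $x$ at one of its values above $m(1)$ would be feasible and cheaper. In that case $u\le m(1)<y(\theta_n)=q$ near $1$, so $S(t)\ge\kappa(1-t)$ near $1$.

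With or without a cap, $S$ therefore has a largest zero $t_0$ in $[0,1)$. By concavity on categories, $t_0$ is a boundary. Let $t_1=\sup\{s:x(s)=x(t_0)\}$.

**Step 2 (actions above $t_0$).** If $t_1=1$, then $[t_0,1)$ is a cap. Suppose that $t_1<1$. I show that $0<t_0<t_1$ and that $x=\max\{x(t_0),m\}$ on $[t_0,1)$.

Consider a family of nondecreasing modifications $x_\eta$, for small $\eta>0$, that agree with $x$ on a fixed neighborhood of $1$. Call it *affordable* if, for some fixed $t'\in(t_0,1)$, the new slack is nonnegative on $[0,t']$ and at least $\min\{S,\kappa\}-C\eta$ on $[t',1]$.

No affordable family can save $\kappa\eta^2$. If $x$ has a cap, this is because $S$ is bounded away from zero on $[t',1]$, so $x_\eta$ is feasible. If it has none, there are boundaries $1-\zeta$ with $\zeta$ arbitrarily small. Take $\eta$ to be a small fixed multiple of $\zeta$, so that the new slack is nonnegative up to $1-\zeta$. Then pool $[1-\zeta,1)$ at its mean. This creates a cap and restores feasibility. By (A.2), it costs $o(\zeta^2)$, because $x$ has a finite limit at $1$.

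*(a) $x\le m$ on $(t_1,1)$.* Otherwise $x(\alpha)>m(\alpha)$ at the left end $\alpha$ of some level set, with $\alpha\ge t_1$ and $\alpha>t_0$. Set $x_\eta=\min\{x,x(\alpha)-\eta\}$ on $[0,\alpha+\eta)$, and $x_\eta=x$ elsewhere.

Since $x<x(\alpha)$ to the left of $\alpha$, the set where $x$ changes shrinks to $\alpha$. On that set the action moves toward $m$, and the saving on $[\alpha,\alpha+\eta)$ is at least $\kappa\eta^2$.

To the left of $\alpha$, $u$ falls by at most $\eta$. It falls only on the category ending at $\alpha$ or, if there is none, on a shrinking neighborhood of $\alpha$. If that category is $[t_0,t_1)$, the new slack is concave on it, zero at $t_0$, and positive at $t_1$. To the right of $\alpha$, $u$ changes only on an interval of length $\eta$, where it remains bounded below. The family is therefore affordable, a contradiction.

*(b) $x=m$ on $[t_1,1)$.* On this interval, replace $x$ by the average $\hat m$ of $m$ over each level set. By (a), this raises $x$. It preserves the categories, so it raises $u$. It also lowers the cost by $\int_{t_1}^1(x-\hat m)^2$. Hence $x=\hat m$. Together with $x\le m$, this rules out categories and gives $x=m$.

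*(c) Conclusion.* If $t_1=t_0$, then $S(1)=\int_{t_0}^1(m-q)<0$ by Assumption 1. So $[t_0,t_1)$ is a category.

If $x(t_0)<m(t_1)$, set $x=m$ on $[t_1-\eta,t_1)$. This saves $\kappa\eta$ and lowers $u$ by $O(\eta)$ on the rest of the category. It is affordable, by concavity as in (a). Hence $x(t_0)=m(t_1)$.

Finally, if $t_0=0$, the family $\max\{x(0)-\eta,m\}$ is affordable for the same reason and saves $\kappa\eta$. Hence $t_0>0$.

It follows that $t_0>0$ for every nonconstant solution, and that a category starts at $t_0$.

**Step 3 (pooling creates slack cheaply).** Let $J=[\alpha_0,\beta_0)$ have boundaries as endpoints, with $\beta_0\le t_0$. Suppose that $x$ takes infinitely many values on $J$.

I claim that $J$ contains arbitrarily short intervals $I=[\alpha,\beta)$ between boundaries, with $\beta<\beta_0$ and $G:=\int_I|x-\bar x|>0$, for which one of the following holds:

- **(A)** a category of length at least $|I|/2$ ends at $\alpha$;
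- **(B)** $\int_I(x(\beta)-x^+)\ge G/2$.

If $J$ contains an interval that meets no category, its short subintervals satisfy (B), because $x^+=x$ there. If a category in $J$ ends at a point $\alpha<\beta_0$ where none starts, short intervals starting at $\alpha$ satisfy (A).

Otherwise, categories are dense in $J$, and each is followed by an adjacent one unless it ends at $\beta_0$. Along such a chain, write $p_j$ for the lengths, $x_j$ for the actions, and $h_j=x_{j+1}-x_j$. There are two cases.

- Some chain is infinite to the right. Then $p_j\to0$, so $p_{j-1}\ge\max\{p_j,p_{j+1}\}$ infinitely often. The union of categories $j$ and $j+1$ satisfies (A).
- The categories form a single chain that ends at $\beta_0$ and is infinite to the left. Then $h_j\to0$ as $j\to-\infty$, so $h_{j+1}\ge h_j$ infinitely often. The same union satisfies (B), since the integral in (B) equals $p_jh_{j+1}\ge p_jh_j\ge G/2$.

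This proves the claim. Now replace $x$ on $I$ by $\bar x-\delta$, where $\delta$ is $0$ or $G/(8|I|)$. Since $\bar x-x(\alpha)\ge G/(2|I|)$, monotonicity is preserved.

If a category of length $p$ ends at $\alpha$, the integral of $u$ over it rises by at least $3pG/(16|I|)$. The integral of $u$ over $I$ changes by at least
$$\tfrac12\int_I(x(\beta)-x^+)-\tfrac{G}{16}.$$
Under either (A) or (B), the total gain is at least $G/32$. The change in $S$ is concave on $I$, because the new $u$ is constant there and the old one is nondecreasing. So the slack falls nowhere, and it rises by at least $G/32$ from $\beta$ on.

By (A.2), the cost rises by at most $C|I|G$ when $\delta=0$. When $\delta=G/(8|I|)$, it rises by at most $C|I|G-\frac G4(x(\alpha)-m(\beta))$. Letting $|I|\to0$, optimality has two consequences:

- **(P1)** $x-m$ is not bounded below by a positive constant on $J$.
- **(P2)** No family of modifications of $x$ on $[\beta_0,1)$ saves $\kappa\eta$ while leaving the slack unchanged on $[0,\beta_0]$ and at least $-C\eta$ afterwards.

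For (P2), combine such a modification with a pool that has $\delta=0$, taking $\eta=G/(32C)$. The result is feasible, and the pool costs only $o(\eta)$.

**Step 4 (finitely many categories below $t_0$).** Follow the chain of adjacent categories leftward from $[t_0,t_1)$. I show that it reaches $0$ in finitely many steps.

Suppose first that it stops at a category starting at $\alpha>0$, where no category ends. Then $x$ takes infinitely many values on every left neighborhood of $\alpha$. By (P1), $x(\alpha-)\le m(\alpha)$.

Moreover, $x(\alpha)>m(\alpha)$. If the category is $[t_0,t_1)$ with $t_1<1$, this follows from Step 2. Otherwise the category is a cap or is followed by a jump. Raising its action slightly is then feasible, and would lower the cost if $x(\alpha)\le m(\alpha)$.

Now set $x=m(\alpha)$ on $[\alpha,\alpha+\eta)$. This preserves monotonicity and saves $\kappa\eta$. It leaves the slack unchanged up to $\alpha$ and at least $-C\eta$ afterwards. That contradicts (P2).

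Suppose instead that the chain is infinite, with categories $[s_{j-1},s_j)$ as $j\to-\infty$. Moving $x_j$ or $s_j$ by $\pm\eta$ changes the slack by $O(\eta)$, and only from category $j-1$ on. By (P2), the unconstrained first-order conditions must hold. These are Lloyd's (1982) conditions:
$$x_j=\frac1{p_j}\int_{s_{j-1}}^{s_j}m,\qquad m(s_j)=\frac{x_j+x_{j+1}}2 .$$
Put $\rho_j=x_j-m(s_{j-1})$, so that $\rho_{j+1}=m(s_j)-x_j$. Both numbers lie between $\frac{p_j}2\min m'$ and $\frac{p_j}2\max m'$, with extrema taken over category $j$. Since $\log m'$ is Lipschitz, $|\log(\rho_{j+1}/\rho_j)|\le Cp_j$. As $\sum p_j\le1$, the $\rho_j$ are bounded away from zero. But $\rho_j\le Cp_j\to0$, a contradiction.

**Step 5 (implementation).** A constant solution is implemented by a singleton menu. For any other solution, label the categories below $t_0$ by $1,\dots,N$, and put $s_N=t_0$ and $x_{N+1}=x(t_0)$. Let $D$ be the closure of the range of $x$. Set $\mu=u$ on $[0,s_N)$. Since $S\ge0=S(s_N)$, we have $u(s_N-)\le q(s_N-)$.

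If $t_1=1$, set $\mu=q$ above $s_N$. Otherwise set $\mu=m$ on $[t_1,1)$ and $\mu=\ell$ on $[s_N,t_1)$, where the constant $\ell$ makes $\int_{s_N}^1(\mu-q)=0$. Assumption 1 gives $\ell\ge q(s_N-)$, and $S(1)\ge0$ gives $\ell\le x_{N+1}$. Condition (1) holds on $[t_1,1]$ by Assumption 1, and on $[s_N,t_1]$ by concavity.

In both cases $\mu$ is nondecreasing, satisfies (1), and makes $x$ obedient. So an optimal design exists, and the action rule of every optimal design solves (R). If such a design does not centralize, then
$$\int_0^{s_N}q\le\int_0^{s_N}\mu\le\int_0^{s_N}u=\int_0^{s_N}q .$$
Hence $\mu=u$ below $s_N$, and the agent is dogmatic at $s_N$.

Finally, suppose that $y(\theta_1)<\mathbb E[\theta]$. The rule equal to $\mathbb E[\theta]-\delta$ below $f_\Theta(\theta_1)$ and to $\mathbb E[\theta]+\delta$ above it is feasible in (R). It beats centralization for small $\delta>0$. ∎

### Proof of Proposition 2

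Let $H(t)=\int_0^t(q-m)$. Apply (A.1) at $\epsilon=0$. The terms of order $\epsilon$ in $H(t)-bt$ are bounded by $C\epsilon\,t(1-t)$. So for small $\epsilon$ and $\eta$,
$$H(t)\le bt-\kappa\,t(1-t),\qquad H(1-\eta)=b-\eta\big(\Delta+O(\eta+\epsilon)\big).\tag{A.3}$$
In particular, $\mu=m+b$ is feasible and Assumption 1 holds. Also $y(\theta_1)<m(0)$, so centralization is not optimal.

**Upper bound.** The function $H$ is strictly increasing near $1$. By (A.3), it is negative up to a zero $1-\eta_0$, where $\eta_0\sim b/\Delta$. Set $x=m$ below this point and pool the remaining signals at their mean of $m$. This is feasible in (R) and costs $(1+o(1))\,m'(1)^2\eta_0^3/12$.

**Estimates for an optimal design.** Take an optimal design, so that $L=O(\epsilon^3)$. A category of length $p$ costs at least $\kappa p^3$. Hence $\sum p_j^3=O(\epsilon^3)$.

If $x(s)-m(s)=d>0$, monotonicity gives $x-m\ge d/2$ on $[s,s+\kappa d]\cap[0,1)$. So $d\le C\epsilon$ whenever $s\le1-\epsilon$. The same argument to the left, using $x\ge m(0)$, gives $m-x\le C\epsilon$ everywhere.

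In addition, $(x_N+x_{N+1})/2\le m(1)$. Without a cap this follows from $x\le m(1)$. With a cap, failure would make it feasible and cheaper to replace $x_{N+1}$ by $x_N$.

On category $j\le N$, we have $x\le u\le\min\{x(s_j),m(1)\}$. Use the first upper bound if $s_j\le1-\epsilon$ and the second otherwise. This gives
$$|u-m|\le C\epsilon\quad\text{on }[0,s_N).\tag{A.4}$$

Next, $\int|x-m|\le\sqrt L=O(\epsilon^{3/2})$. Categories longer than $\epsilon^{5/4}$ have total length $O(\epsilon^{1/2})$, so they contribute $O(\epsilon^{3/2})$ to $\int_0^{s_N}(u-x)$. The others contribute at most $\epsilon^{5/4}(x_{N+1}-x_1)=O(\epsilon^{5/4})$. Thus
$$\int_0^{s_N}|u-m|=o(\epsilon).\tag{A.5}$$

**Parts 1 and 2.** Since $S(s_N)=0$, (A.5) gives $H(s_N)=o(\epsilon)$. Also $s_N\ge f_\Theta(\theta_1)$, because $u\ge m(0)>q$ before that point. Then (A.3) gives first $1-s_N=O(\epsilon)$, and next $1-s_N\sim b/\Delta$.

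Above $s_N$ we therefore have $q=y(\theta_n)>m(1)$. The case without a cap would give $S(1)<0$, so $[s_N,1)$ is a cap. Dogmatism at $s_N$ means certainty of $\theta_n$ on it.

The cap alone costs at least $(1+o(1))\,m'(1)^2(1-s_N)^3/12$. This matches the upper bound. It also shows that the cost incurred below $s_N$ is $o(\epsilon^3)$.

**Part 3.** Repeating the argument for (A.4) with this last estimate gives $u-m\le o(\epsilon)$ uniformly on $[0,1/2]$. For $t\le s_N$, define
$$B(t)=\int_0^t(a-\mu)=\epsilon\int_0^t\gamma-\int_0^t(u-m).$$
If $\int_0^t\gamma<0$ for some $t$, then $B(t)<0$ for small $\epsilon$, by (A.5). No overconfident agent has this property.

If the infimum in the statement is positive, then $\int_0^t\gamma\ge\kappa t$. So $B\ge0$ on $[0,s_N]$, by the uniform bound for $t\le1/2$ and by (A.5) for $t>1/2$. Let $\delta_n$ be the point mass at $\theta_n$, and put
$$\nu=\int_{s_N}^1\big(f(\cdot|s)-\delta_n\big)ds,\qquad
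g'(\cdot|s)=\begin{cases}f(\cdot|s)+\dfrac{a(s)-\mu(s)}{B(s_N)}\,\nu,&s<s_N,\\[2mm] \delta_n,&s\ge s_N.\end{cases}$$
The signed measure $\nu$ has total mass zero. It integrates $y$ to $-B(s_N)$, and $B(s_N)=\int_{s_N}^1(y(\theta_n)-a)\ge\kappa(1-s_N)$. Hence $\nu/B(s_N)$ is bounded.

By (A.4) and full support, $g'$ consists of probability distributions for small $\epsilon$. It averages to the prior and induces $\mu$. For $k<n$, the difference $\int_0^t(g'-f)(\theta\le\theta_k|s)\,ds$ equals
$$\frac{B(t)}{B(s_N)}\,\nu(\theta\le\theta_k)\quad\text{if }t\le s_N,\qquad \int_t^1f(\theta\le\theta_k|s)\,ds\quad\text{if }t\ge s_N .$$
Both expressions are nonnegative, so $g'$ is overconfident. ∎

### Proof of Proposition 3

Take a design with $g\preceq f$ and finite cost. If $x$ is not nondecreasing, sorting improves it. If expected wages are zero, deleting unused actions turns it into a design with rules, which is not optimal by Proposition 1. If $x$ is constant, any positive wage can be dropped. So assume that $x$ is nondecreasing and nonconstant, and that $\int w(x)>0$.

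Average $\mu$ over each category. This preserves obedience and makes $\mu$ nondecreasing. At boundaries, $g\preceq f$ and (A.1) give $\int_0^t(\mu-q)\ge\kappa t(1-t)$. The left side is concave on categories, and there is a boundary in $(0,1)$. So for some $\kappa_0>0$,
$$\int_0^t(\mu-q)\ge\kappa_0\min\{t,1-t\}\quad\text{for all }t .$$
Any nondecreasing function with the same mean as $\mu$, and within $\kappa_0$ of it, is therefore feasible.

Keep only the used actions between $x(\eta)$ and $x(1-\eta)$. The agent's new choice $x_\eta$ is $x$ truncated at these values. Suppose that signal $s$ is moved down from $z'$ to $z$. Obedience in the original design gives $w(z)-w(z')\le(z'-z)(2\mu(s)-z-z')$. So its cost rises by at most
$$2(z'-z)\big(\mu(s)+m(s)-z-z'\big).$$
As $\eta\to0$, this is uniformly $o(1)$ if $x(1-)$ is finite, and nonpositive otherwise. The bottom is symmetric. Truncation thus costs at most $o(\eta)$.

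Now let $\tau=\lambda\eta$ for a small fixed $\lambda>0$. Use the wage $(1-\tau)w$ and the ideal actions $(1-\tau)\mu+\tau x_\eta$. The rule $x_\eta$ is obedient under $(w,\mu)$ and under $(0,x_\eta)$. Obedience is linear in this pair, so it holds for the mixture.

Restore the mean by adding the constant $\lambda\int(\mu-x_\eta)$ on $[1-\eta,1)$ if it is positive, or on $[0,\eta)$ if it is negative. This preserves monotonicity. It also preserves obedience, since the agent already takes the highest or the lowest action there.

Because $x\in L^2$, we have $\tau\sup|x_\eta|\to0$. So the new ideal actions are within $\kappa_0$ of $\mu$ for small $\lambda$ and $\eta$. Wages fall by $\tau\int w(x_\eta)\ge\kappa\eta$, which exceeds the cost of truncation. ∎

### Proof of Proposition 4

We may assume $L=O(\epsilon^2)$. Let $v(s)=w(x(s))-(x(s)-\mu(s))^2$. Then $\int|v|=O(\epsilon^2)$. By the envelope theorem, $v$ is locally Lipschitz on $(0,1)$, with $v'=2(x-\mu)\mu'$.

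For small $\epsilon$, $\mu'$ is bounded away from zero and $\mu''$ is bounded. So for any smooth $\zeta$ with compact support in $(0,1)$,
$$2\int(x-\mu)\zeta=-\int v\,(\zeta/\mu')'=O(\epsilon^2).$$
Therefore
$$L\ge\int\big[2\epsilon\zeta(x-m)-\epsilon^2\zeta^2\big]=\epsilon^2\int(2\zeta\psi-\zeta^2)+O(\epsilon^3).$$
Let $\epsilon\to0$, and then let $\zeta\to\psi$ in $L^2$. ∎

### Proof of Proposition 5

The lower bound rests on a planar isoperimetric inequality.

**Lemma A.1.** *Let $(m,x,\mu)$ move along a polygonal path on which each coordinate is nondecreasing. Put $e=x-m-9$ and $r=x-\mu+9$. If $(e,r)$ returns to its starting point, then*
$$\int(e^2+r^2+18)\,dm\ \ge\ 4\int r\,dx .$$

*Proof.* Replacing $\mu$ by $\min\{\mu,x+9\}$ replaces $r$ by $\max\{r,0\}$. This lowers the left side and raises the right side, so assume $r\ge0$.

Put $W=e^2+r^2+18-4r>0$ and $\tau=e-r$. Since $dx=dm+de$ and $dm\ge\max\{0,-de,-d\tau\}$, it suffices to prove
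$$\oint W\max\{0,-de,-d\tau\}\ \ge\ 4\oint r\,de\tag{A.6}$$
for closed polygonal paths in the half-plane $r\ge0$. Such a path splits into simple polygons and retraced segments, and both sides are additive. With $e$ horizontal and $r$ vertical, the right side is positive only for a clockwise simple polygon. It then equals $4|\Omega|$, where $\Omega$ is the enclosed region.

Let $r_0=\min r$, $e_1=\max e$ and $\tau_0=\min\tau$ on the polygon. The polygon lies in the triangle $\{r\ge r_0,\ e\le e_1,\ \tau\ge\tau_0\}$. This triangle has area $h^2/2$, where $h=e_1-r_0-\tau_0$. Parametrize its base by $\tau\in[\tau_0,\tau_0+h]$, and fix a point $Y$ of the polygon on the base.

From each base point to the right of $Y$, draw a vertical ray. From each base point to the left, draw a ray in direction $(1,1)$. Stop each ray where it first meets the polygon, at a point $(e_\tau,r_\tau)$. Such a point exists because the polygon connects $Y$ to the other two sides of the triangle.

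Apart from the two extreme ones, the stopped rays are disjoint. If a vertical and a diagonal ray met, they would enclose $Y$ together with the base. The polygon could leave that enclosure only through the meeting point. But it must reach $e=e_1$ and return, and it is simple.

The rays thus sweep out an area $\int(r_\tau-r_0)\,d\tau$ inside the triangle and outside $\Omega$. By the clockwise orientation, $e$ decreases along the edges hit by vertical rays, and $\tau$ decreases along those hit by diagonal rays. So the left side of (A.6) minus the right side is at least
$$\int_{\tau_0}^{\tau_0+h}\big[W(e_\tau,r_\tau)+4(r_\tau-r_0)\big]d\tau-2h^2
=\int_{\tau_0}^{\tau_0+h}\big[e_\tau^2+r_\tau^2+18-4r_0-2h\big]d\tau .$$
On a vertical ray, $e_\tau^2+r_\tau^2\ge(\tau+r_0)^2+r_0^2$, because $r_0\ge0$. On a diagonal ray, $e_\tau^2+r_\tau^2=\frac12\tau^2+\frac12(\tau+2r_\tau)^2$. In both cases,
$$e_\tau^2+r_\tau^2\ge\tfrac12\tau^2+\tfrac12(\tau+2r_0)_+^2 .$$

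Put $\bar\tau=\tau_0+h/2$ and $z=\tau_0+h+2r_0$, so that $-4r_0=2\bar\tau+h-2z$. Using $\frac12\bar\tau^2+2\bar\tau\ge-2$, the last integral is at least $hF$, where
$$F=16+\frac{h^2}{24}-h-2z+\frac1{2h}\int_{z-h}^z\xi_+^2\,d\xi .$$
If $z\le h$, the last two terms equal $z_+^3/(6h)-2z\ge-\frac83\sqrt h$. Hence
$$F\ge\tfrac1{24}\big(\sqrt h-4\big)^2\big(h+8\sqrt h+24\big)\ge0 .$$
If $z>h$, the last term equals $\frac12(z-\frac h2)^2+\frac{h^2}{24}$. Hence $F\ge14+\frac{h^2}{12}-2h\ge2$. ∎

**Lower bound.** Take a sorted design, and regard $x$ and $\mu$ as nondecreasing functions of $m$. The agent's rent $V=w(x)-(x-\mu)^2$ is nonnegative, since he can always choose $\mu$.

Measure actions in units of $b/16$, and wages in the square of that unit. Then $\mathbb E[\mu-m]=16$, so $\mathbb E[e-r]=-2$ in the notation of Lemma A.1. Therefore
$$L=\mathbb E\big[(e+9)^2+(r-9)^2+V\big]=126+\mathbb E\big[e^2+r^2+V\big].$$
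Since $\frac9{16}\cdot16^2=144$, it suffices to show that the last expectation is at least $18-o(1)$. I first show that every interval $J$ of values of $m$ satisfies
$$\int_J(e^2+r^2+V)\,dm\ge18|J|-C,\tag{A.7}$$
with an absolute constant $C$.

Let $m_-<m_+$ be points of $J$ at which the integrand is at most $18$. At both points, $e$, $r$ and the wage are bounded by absolute constants. Take a fine partition $(m_k)$ of $[m_-,m_+]$, at whose points obedience holds. Pass from $(m_k,x_k,\mu_k)$ to the next point by raising first $m$, then $x$, then $\mu$. Obedience at $m_k$ gives
$$w(x_{k+1})-w(x_k)\le(x_{k+1}-\mu_k)^2-(x_k-\mu_k)^2=2\int(r-9)\,dx,$$
where the integral is over that step. Summing over $k$ gives $\int r\,dx\ge9(m_+-m_-)-C$.

Bounded further increases in $m$, $x$ and $\mu$ return $(e,r)$ to its starting point. Apply Lemma A.1 and refine the partition. The Riemann sums converge because $x$ and $\mu$ are monotone. This yields
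$$\int_{m_-}^{m_+}(e^2+r^2)\,dm\ge18(m_+-m_-)-C .$$
Now let $m_-$ and $m_+$ approach the infimum and supremum of such points. Outside that range the integrand exceeds $18$, so (A.7) follows. If there are fewer than two such points, (A.7) is immediate.

The law of $m(s)$ has a continuous density $\phi$. In the original units, divide its range into a fixed number of equal intervals $J_k$. Their rescaled lengths tend to infinity as $b\to0$. The integrand is nonnegative, so (A.7) gives
$$\liminf_{b\to0}\ \mathbb E\big[e^2+r^2+V\big]\ge18\sum_k|J_k|\min_{J_k}\phi .$$
The sum tends to $1$ as the division is refined.

**Upper bound.** Return to the original units, and divide the range of $m$ into $\lfloor(m(1)-m(0))/b\rfloor$ equal bins. The proposed $\mu$ averages $m+b$ over bins, so it satisfies (1) by (A.3).

Under $w(z)=\min_j(z-\mu_j)^2$, an agent with ideal action $\mu_j$ earns at most zero. He earns exactly zero from every action that is at least as close to $\mu_j$ as to any other $\mu_i$. With $\mu_0=-\infty$, recommend
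$$x=\max\Big\{\frac{m+\mu_j}2,\ \frac{\mu_{j-1}+\mu_j}2\Big\}\quad\text{in bin }j .$$
This is obedient because $m\le\mu_j$. With $d=\mu_j-m$ and $h=\mu_j-\mu_{j-1}$, the cost at that signal is $\frac12d^2+\frac12(d-h)_+^2$.

Uniformly across bins after the first, $h/b\to1$, and $d/b$ is asymptotically uniform on $[\frac12,\frac32]$. The first bin contributes $O(b^3)$. Hence
$$\frac L{b^2}\to\frac12\cdot\frac{13}{12}+\frac12\cdot\frac1{24}=\frac9{16}.\qquad∎$$
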